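\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\no}[1]{{:}{#1}{:}}
\newcommand{\Neg}{\mathcal{N}}

\begin{document}

\title{Entanglement of localised photon pairs for arbitrary accelerated detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a polarisation-entangled photon pair seen by an accelerated detector of any bandwidth and any number of modes, up to the whole Rindler wedge. One number $\lambda$, the root of a scalar equation, decides exactly whether the detected state is entangled, and the negativity always lies between $7\lambda/16$ and $2\lambda$. For a single broadband mode we obtain the reduced state in closed form. We prove that, for a fixed pulse and a fixed detector, increasing the acceleration can take the entanglement from nearly zero to nearly maximal and then to exactly zero.
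\end{abstract}

\maketitle

\section{Introduction}

The entanglement available to two observers depends on how they move. This was first studied with delocalised modes, chosen to make the change from the inertial to the accelerated basis simple \cite{Fuentes,Bruschi}. The projective detector model of \cite{Detector} made it possible to pose the question for fixed, localised states. Montero, del Rey and Mart\'in-Mart\'inez \cite{MRM} applied it to two photons entangled in polarisation. For a very narrow detector band they found numerically that the negativity can grow with the acceleration, although it remains very small. They expected far more entanglement for broadband detectors, but left that case open because the cost of their method grows at least as $5^m$ for $m$ sampled frequencies.

Later work on localised modes has mainly concerned Gaussian states, for which there is now a general multimode theory \cite{Dragan,Ahmadi,Debski,Michalski}. Fermionic Bell states are Gaussian and have been treated in the same way \cite{Richter}, but a photon pair is not Gaussian. For photons, the monochromatic case is understood in terms of cloning channels \cite{Bradler}, and Fock states seen in one detector mode were analysed for hypothesis testing in \cite{Doukas}.

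The map from an inertial wavepacket to the detector is a Gaussian channel. It is known when such a channel breaks all entanglement \cite{Holevo}, and that squeezed pairs stay entangled up to that point \cite{Hoelscher,Mele}. This does not decide the fate of a photon pair, whose Schmidt rank is only two. Photon pairs have been studied for particular amplifiers and losses in \cite{Sekatski}, and Fock-state encodings for single-mode phase-insensitive channels in \cite{Mele}.

Here we treat the photon pair for every pulse shape and every set of detector modes, with no discretisation or truncation. We obtain an exact separability criterion and two-sided bounds on the negativity whose constants do not depend on the detector. We then solve the broadband problem of \cite{MRM} and show that the non-monotonic behaviour can span the whole range of the negativity.

Our criterion and bounds assume that both polarisations have the same envelope, as in the case computed in \cite{MRM}. For a general detector we determine the negativity within a fixed factor, and we do not claim that this factor is optimal.

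\section{Setting}

Alice is inertial. Rob has proper acceleration $a$ along the $z$ axis and stays in region I, $z>|T|$, where $T$ is Minkowski time and $c=\hbar=1$. For light travelling along $+z$, the linear polarisations $k=1,2$ are two independent copies of one Bose field. We drop the index $k$ in statements that hold for each copy.

Let $b_k^\dagger(f)$ create a Minkowski photon with spectrum $f(\omega)$, so that $[b(f),b^\dagger(f')]=(f,f')$. We write $\ket{0}$ for the Minkowski vacuum, $\av{\cdot}$ for expectation values in it, and $\ket{f_k}=b_k^\dagger(f)\ket{0}$. The state is
\begin{equation}\label{state}
\ket{\Psi}=\frac{1}{\sqrt2}\left(\ket{1}_\text{A}\ket{x_1}+\ket{2}_\text{A}\ket{x_2}\right),\qquad \|x\|=1,
\end{equation}
and we abbreviate $b_k=b_k(x)$. As in \cite{MRM}, Alice's photon is treated as a separate qubit. The maximally entangled helicity state differs from \eqref{state} by a unitary on that qubit. Unequal nonzero weights amount to an invertible filter on it, which does not affect separability.

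We label the Unruh modes \cite{Unruh,Bruschi} by a real number $\Omega$, positive for right modes and negative for left modes. In this basis the envelope is
\begin{equation}\label{mellin}
\tilde x(\Omega)=\frac{1}{\sqrt{2\pi}}\int_0^\infty d\omega\,\omega^{-1/2+i\Omega}\,x(\omega).
\end{equation}
If $a_\Omega$ are the Unruh annihilation operators, the Rindler operators of region I are, with a suitable phase convention,
\begin{equation}\label{rindler}
a_{\Omega,\text{I}}=\cosh r_\Omega\,a_\Omega+\sinh r_\Omega\,a^\dagger_{-\Omega},\qquad \tanh r_\Omega=e^{-\pi\Omega},\quad\Omega>0 .
\end{equation}

A detector is specified by the quadratures $\phi_k(f)=b_k(f)+b_k^\dagger(f)$ to which it has access. We let $f$ range over any closed real subspace, the same for both polarisations. Rob's observables form the von Neumann algebra $\mathcal M$ generated by the $e^{i\phi_k(f)}$. The complex combinations of his quadratures form a space $\mathcal L$, closed under adjoints, whose elements can be written
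\begin{equation}\label{L}
L=b(u)+b^\dagger(v),\qquad \av{LL^\dagger}=\|u\|^2,\quad \av{L^\dagger L}=\|v\|^2,\quad [L,b^\dagger]=(u,x).
\end{equation}
This includes the single mode of \cite{Detector,MRM}, any family of modes, and the whole of region I.

With infinitely many modes there may be no reduced density matrix. We therefore define the negativity \cite{Vidal} by
\begin{equation}\label{neg}
2\Neg=\sup_{0\le X\le1}\,[-q(X)],\qquad q(X)=\sum_{ij}\bra{x_j}X_{ij}\ket{x_i},
\end{equation}
where $X=\sum_{ij}\ket{i}\bra{j}\otimes X_{ij}$ and $X_{ij}\in\mathcal M$. When a reduced state $\rho$ exists, $q(X)=2\operatorname{Tr}(\rho^\Gamma X)$, with $\Gamma$ the transpose on Alice's qubit, so this is the usual definition. A Bell pair has $\Neg=1/2$. A state is separable if it is a norm limit of mixtures of product states.

\section{Procedure}\label{proc}

We compare the overlap of Rob's operators with the photon to their vacuum fluctuations. For $\mu>0$ define
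\begin{equation}\label{F}
F(\mu)=\sup_{0\neq L\in\mathcal L}\frac{|[L,b^\dagger]|^2}{\av{L^\dagger L}+\mu\av{LL^\dagger}},\qquad
\lambda=\inf\{\mu>0:F(\mu)\le1\}.
\end{equation}
The function $F$ is non-increasing, while $\mu F(\mu)$ is non-decreasing and at most $1$. Hence $F$ is continuous and $0\le\lambda\le1$. We have $\lambda>0$ exactly when $F(0^+)>1$, and then $F(\lambda)=1$.

Our main result is that, for every envelope and every detector,
\begin{equation}\label{main}
\frac{7}{16}\,\lambda\le\Neg\le2\lambda,\qquad\qquad
\frac{(1-\lambda)^2}{32}\le\frac12-\Neg\le\frac23\,(1-\lambda).
\end{equation}
Moreover, the detected state is distillable if $\lambda>0$. If $\lambda=0$ it is separable, and so is the state obtained from any other excitation of the modes $b_1,b_2$. The photon pair thus stays entangled whenever any state with the same envelope does.

The rest of this section proves these statements. We call a linear field operator $Z$ \emph{hidden} if it commutes with all of $\mathcal L$. The exponentials of its quadratures then commute with $\mathcal M$, so $Z$ and $Z^\dagger$ can be moved past any $X_{ij}$ in matrix elements between vectors of finite photon number.

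{\it The separable case.--}
Let $\lambda=0$. Then $|[L,b^\dagger]|\le\|v\|$ for all $L$ in \eqref{L}. Both $[L,b^\dagger]$ and $v$ are linear in $L$, so the Riesz theorem gives a vector $w$ with $\|w\|\le1$ and $[L,b^\dagger]=(w,v)$. Add two auxiliary modes $c_k$ in their vacuum and set
\begin{equation}
Z_k=b_k^\dagger+b_k(w)+\sqrt{1-\|w\|^2}\;c_k .
\end{equation}
These operators are hidden, and $[Z_k,Z_k^\dagger]=0$. Their four quadratures therefore have a joint spectral measure $E$, which commutes with $\mathcal M$.

Since $(b^\dagger)^{l+1}\ket0=Z(b^\dagger)^l\ket0-l\,(w,x)(b^\dagger)^{l-1}\ket0$, every Fock state of $b_1,b_2$ is a polynomial in $Z_1,Z_2$ acting on the vacuum. A joint state with finitely many such photons thus has the form $\sum_i\ket{i}_\text{A}\,p_i(Z_1,Z_2)\ket0$. In it, the expectation value of $\ket i\bra j\otimes X_{ij}$ is
\begin{equation}
\int_{\mathbb C^2}\overline{p_i(\zeta)}\,p_j(\zeta)\,\av{X_{ij}\,E(d\zeta)} .
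\end{equation}
For each cell $S\subset\mathbb C^2$ the functional $\av{\,\cdot\,E(S)}$ is positive on $\mathcal M$. Approximating the $p_i$ by step functions exhibits the state as a norm limit of mixtures of product states. Limits and mixtures extend this to all excitations of $b_1,b_2$. In particular $\Neg=0$, and \eqref{main} holds.

{\it The optimal mode.--}
From now on $\lambda>0$. The space $\mathcal L$ is complete for the inner product $\av{L'^\dagger L}+\lambda\av{LL'^\dagger}$, and the functional $L\mapsto[L,b^\dagger]$ has norm $F(\lambda)^{1/2}=1$. Let $D_0$ be the unit vector that represents it. Then $[D_0,b^\dagger]=1$, so $\av{D_0D_0^\dagger}\ge1$, and the normalisation gives $\av{D_0^\dagger D_0}<1$. We can therefore choose $A>0$ such that $D=AD_0$ obeys $[D,D^\dagger]=1$. By construction,
\begin{equation}\label{riesz}
A\,[L,b^\dagger]=\av{D^\dagger L}+\lambda\av{LD^\dagger}\qquad\text{for all }L\in\mathcal L .
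\end{equation}
The mode $D$ is described by four numbers,
\begin{equation}\label{four}
A=[D,b^\dagger],\qquad B=[D^\dagger,b^\dagger],\qquad n=\av{D^\dagger D},\qquad m=\av{DD}.
\end{equation}
Multiplying $D$ and $x$ by opposite phases makes $m$ real. Taking $L=D$ and $L=D^\dagger$ in \eqref{riesz} gives
\begin{equation}\label{rel}
A^2=n+\lambda(1+n),\qquad AB=(1+\lambda)m .
\end{equation}
The Cauchy--Schwarz inequality gives $B^2\le n$ and $A^2\le1+n$. The latter implies $\lambda n\le1-\lambda$.

{\it Lower bounds.--}
We first compute a test valid for any mode $D\in\mathcal L$ with $[D,D^\dagger]=1$ and real parameters \eqref{four}. Let $N=D_1^\dagger D_1+D_2^\dagger D_2$. The map $U=(\ket1D_2^\dagger-\ket2D_1^\dagger)(N+2)^{-1/2}$ is an isometry, so $\Pi=UU^\dagger$ is a projector and $2\Neg\ge-q(\Pi)$. This test is a bounded relative of the Stokes-operator witnesses of \cite{Simon,Sekatski}.

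Use $(N+2)^{-1}=\int_0^1(1-\nu)^{N+1}d\nu$ and $(1-\nu)^N=\no{e^{-\nu N}}$, where the colons denote normal ordering of the $D_k$. Writing $\zeta_k$ for the symbol of $D_k$, we get
\begin{equation}
\Pi_{ij}=\int_0^1d\nu\,(1-\nu)\,\no{P_{ij}},\qquad
P_{ij}=(\delta_{ij}|\zeta|^2-\zeta_i\bar\zeta_j)\,\mathcal E,\qquad \mathcal E=e^{-\nu|\zeta|^2}.
\end{equation}
Now $\bra{x_j}X_{ij}\ket{x_i}=\delta_{ij}\av{X_{ij}}+\av{[b_j,[X_{ij},b_i^\dagger]]}$. On symbols the double commutator acts as $(A\partial_i+B\bar\partial_i)(B\partial_j+A\bar\partial_j)$, where $\partial_i=\partial/\partial\zeta_i$. Summing over repeated indices,
\begin{align}
P_{ii}&=|\zeta|^2\mathcal E, &
\partial_i\bar\partial_jP_{ij}&=(\nu|\zeta|^2-2)\,\mathcal E,\nonumber\\
\bar\partial_i\bar\partial_jP_{ij}&=\overline{\partial_i\partial_jP_{ij}}=\nu(\zeta_1^2+\zeta_2^2)\,\mathcal E, &
\bar\partial_i\partial_jP_{ij}&=\left(\nu^2|\bar\zeta_1\zeta_2-\bar\zeta_2\zeta_1|^2-\nu|\zeta|^2\right)\mathcal E .
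\end{align}
By Wick's theorem, normally ordered vacuum averages are those of independent Gaussian variables in which $|\zeta_k|^2$ has mean $n$ and $\zeta_k^2$ has mean $m$. Set $\Delta=n^2-m^2$ and $R=1+2\nu n+\nu^2\Delta$. Since $m^2\le n(1+n)$, we have $R\ge1$. The averages are
\begin{align}
\av{\no{\mathcal E}}&=\frac1R, & \av{\no{|\zeta|^2\mathcal E}}&=\frac{2(n+\nu\Delta)}{R^2},\nonumber\\
\av{\no{(\zeta_1^2+\zeta_2^2)\mathcal E}}&=\frac{2m}{R^2}, &
\av{\no{|\bar\zeta_1\zeta_2-\bar\zeta_2\zeta_1|^2\mathcal E}}&=\frac{2\Delta}{R^2},
\end{align}
first for small $\nu$ and then up to $\nu=1$ by analyticity. Collecting terms,
\begin{equation}\label{test}
-q(\Pi)=\int_0^1d\nu\,\frac{2(1-\nu)}{R^2}\left[(A^2-n)(1+\nu n)+\nu\,(m^2+nB^2-2ABm)\right].
\end{equation}

For the optimal mode put $h=B^2/(1+\lambda)$. From \eqref{rel},
\begin{equation}\label{m2}
m^2=h\left(n+\frac{\lambda}{1+\lambda}\right),\qquad m^2+nB^2-2ABm=-\lambda(m^2+h).
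\end{equation}
The bracket in \eqref{test} becomes $\lambda[1+n+\nu(n+\Delta)]-\lambda\nu h$. Its first part integrates exactly, because
\begin{equation}
\frac{d}{d\nu}\frac{(1-\nu)^2}{R}=-\frac{2(1-\nu)}{R^2}\,[1+n+\nu(n+\Delta)] .
\end{equation}
We are left with
\begin{equation}
2\Neg\ge-q(\Pi)=\lambda(1-I),\qquad I=\int_0^1d\nu\,\frac{2h\nu(1-\nu)}{R^2}.
\end{equation}
Since $n\ge(1+\lambda)h$, Eq.~\eqref{m2} gives $\Delta\ge-\lambda h$, and hence $R\ge1+2\nu h$. Thus $R^2\ge8\nu h$ and $I\le1/8$, which proves $\Neg\ge7\lambda/16$. Using $R\ge1$ instead gives $\lambda I\le\lambda h/3\le(1-\lambda)/3$, which proves $\frac12-\Neg\le\frac23(1-\lambda)$.

The projector $\Pi$ commutes with $N$. Some outcome of a measurement of $N$ therefore leaves a finite-dimensional state with non-positive partial transpose. Every such state is distillable when one party holds a qubit \cite{Dur}.

{\it Upper bounds.--}
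Write $D=b(u)+b^\dagger(v)$ and define
\begin{equation}\label{Z}
Z=b^\dagger(p)+b(w),\qquad p=(1+\lambda)\left(x-\frac{\lambda u}{A}\right),\qquad w=(1+\lambda)\frac vA .
\end{equation}
Equation \eqref{riesz} says precisely that $Z$ is hidden. Split the photon as $\ket{x_i}=Z_i\ket0+\ket{y_i}$, where $y=x-p=\lambda[(1+\lambda)u/A-x]$. With $\eta=\lambda(1+\lambda)/A^2\le1+\lambda$, Eq.~\eqref{rel} gives
\begin{equation}\label{WY}
(w,y)=0,\qquad W\equiv\|w\|^2=1+\lambda-\eta,\qquad Y\equiv\|y\|^2=\lambda\eta-\lambda^3 .
\end{equation}
Insert this splitting in \eqref{neg} and move the hidden operators past $X_{ij}$, using
\begin{equation}
Z_j^\dagger Z_i=Z_iZ_j^\dagger+\delta_{ij}(\|p\|^2-W),\qquad
Z_j^\dagger\ket{y_i}=\delta_{ij}(p,y)\ket0+b_j^\dagger(w)\ket{y_i}.
\end{equation}
With $s=1-W-Y$, the result is
\begin{equation}\label{split}
q(X)=\sum_{ij}\bra{w_i}X_{ij}\ket{w_j}
+\sum_i\Big[s\bra{O_i}X\ket{O_i}+2\operatorname{Re}\bra{O_i}X\ket{V_i}\Big]
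+\sum_{ij}\bra{y_j}X_{ij}\ket{y_i},
\end{equation}
where $\ket{O_i}=\ket i_\text{A}\ket0$ and $\ket{V_i}=\sum_j\ket j_\text{A}\,b_j^\dagger(w)\ket{y_i}$.

Each term is the trace of $X$ against an operator of finite rank, so it is at least the sum of that operator's negative eigenvalues. The first term is non-negative. In the second, $O_i\perp V_i$ and $\|V_i\|^2=2WY$, so for each $i$ the lower eigenvalue is $\frac12(s-\sqrt{s^2+8WY})$. The third operator is $Y$ times a two-qubit swap, with one eigenvalue $-Y$. Hence
\begin{equation}\label{up}
2\Neg\le\sqrt{s^2+8WY}-s+Y .
\end{equation}

The bound $\Neg\le2\lambda$ is trivial for $\lambda>1/4$, so let $\lambda\le1/4$. By \eqref{WY}, $4\lambda-Y\ge\lambda(4-\eta)>0$ and $4\lambda-Y+2s\ge2\lambda+(2-3\lambda)\eta>0$. Thus $4\lambda-Y+s>0$, and
\begin{align}
(4\lambda-Y+s)^2-s^2-8WY&\ge\lambda(4-\eta)[2\lambda+(2-3\lambda)\eta]-8\lambda\eta(1+\lambda-\eta)\nonumber\\
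&=\lambda\left[8\lambda-22\lambda\eta+(6+3\lambda)\eta^2\right]\ge\lambda^2\left(8-\tfrac{121}{6}\lambda\right)>0 .
\end{align}
The right side of \eqref{up} is therefore at most $4\lambda$.

It remains to bound $\frac12-\Neg$ from below. From \eqref{rel} and \eqref{Z},
\begin{equation}
(p,x)=1-\lambda^2,\qquad
\|p\|^2+W=(1+\lambda)^2\left[1-2\lambda+\frac{n+\lambda^2(1+n)}{A^2}\right]\le2(1+\lambda)^2(1-\lambda).
\end{equation}
Write $Z=\phi(f')+i\phi(f'')$. Both quadratures are hidden, $p=f'+if''$, and $(\|f'\|+\|f''\|)^2\le\|p\|^2+W$. After normalisation, one of $f',f''$ is therefore a unit vector $f$ with
\begin{equation}
\kappa\equiv|(f,x)|^2\ge\frac{|(p,x)|^2}{\|p\|^2+W}\ge\frac{1-\lambda}{2}.
\end{equation}
In the state $\ket{x_k}$, the mode $b_k(f)$ holds one photon with probability $\kappa$ and is otherwise empty. The second and fourth moments of $\phi_k(f)$ are then $1+2\kappa$ and $3+12\kappa$. For $J=\phi_1(f)^2-\phi_2(f)^2$ this gives $\bra\Psi\sigma_zJ\ket\Psi=2\kappa$ and $\|J\Psi\|^2=4+8\kappa$, where the Pauli matrices act on Alice's qubit.

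The identity $2X^\Gamma=X+\sigma_xX\sigma_x+\sigma_zX\sigma_z-\sigma_yX\sigma_y$ implies
\begin{equation}
1+q(X)\ge\|(1-X)\sigma_y\Psi\|^2+\|X\sigma_x\Psi\|^2 .
\end{equation}
Since $J$ commutes with $X$, we also have
\begin{equation}
2\kappa=|\bra\Psi\sigma_yJ\sigma_x\ket\Psi|\le\|J\Psi\|\left(\|(1-X)\sigma_y\Psi\|+\|X\sigma_x\Psi\|\right).
\end{equation}
Together these give $1-2\Neg\ge\kappa^2/(2+4\kappa)\ge(1-\lambda)^2/16$. This completes the proof of \eqref{main}.

\section{Broadband detectors}

{\it One mode.--}
Consider the detector of \cite{MRM}, $d^\dagger=\int_0^\infty d\Omega\,g(\Omega)a^\dagger_{\Omega,\text{I}}$, with any normalised profile $g$ whose Unruh occupation $n=\int|g|^2\sinh^2r_\Omega\,d\Omega$ is finite. By \eqref{rindler}, $d=b(u)+b^\dagger(v)$, with $\tilde u(\Omega)=g(\Omega)\cosh r_\Omega$ and $\tilde v(-\Omega)=\bar g(\Omega)\sinh r_\Omega$ for $\Omega>0$. These vectors are supported on opposite half-lines, so they are orthogonal. The whole problem depends on three numbers,
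\begin{equation}
t=\sqrt{\frac{n}{1+n}},\qquad \alpha=\frac{(u,x)}{\sqrt{1+n}},\qquad\beta=\frac{(v,x)}{\sqrt n}.
\end{equation}
The phases of $g$ and $x$ can be chosen so that $\alpha,\beta\ge0$.

The vacuum restricted to $d_1,d_2$ is the thermal state $\tau=(1-t^2)^2t^{2N}$, where now $N=d_1^\dagger d_1+d_2^\dagger d_2$ \cite{Detector,Doukas}. The part of $x$ orthogonal to $u$ and $v$ has squared norm $\gamma^2=1-\alpha^2-\beta^2$ and occupies a mode independent of the detector. The remaining part of $\ket{x_i}$ is $T_i\ket0$, where $T_i=\alpha d_i^\dagger/\sqrt{1+n}+\beta d_i/\sqrt n$. The reduced state is therefore exactly
\begin{equation}\label{rho}
\rho=\frac12\sum_{ij}\ket i\bra j\otimes\left(T_i\,\tau\,T_j^\dagger+\gamma^2\delta_{ij}\,\tau\right).
\end{equation}
The same argument covers unequal envelopes. One projects each of the two one-photon vectors on $d_k^\dagger\ket0$ and $d_k\ket0$ to obtain $T_i$, and replaces $\gamma^2\delta_{ij}$ by the overlap of the remainders.

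We now show that
\begin{equation}\label{one}
0\le2\Neg-\max(0,\alpha^2-t^2)\le4\alpha\beta t+\beta^2t^4 .
\end{equation}
This is a closed formula for the negativity when $\beta=0$. For any $\beta$, if $g$ is supported above $\Omega_1$, the error is at most $3e^{-\pi\Omega_1}$ whatever the bandwidth.

For the left inequality, take $D=d$ in \eqref{test}. Then $m=0$, $R=(1+\nu n)^2$ and $A^2=(1+n)\alpha^2$. Dropping the positive term in $B^2$ leaves $(A^2-n)/(1+n)=\alpha^2-t^2$.

For the right inequality, let $S_-=\sum_j\ket jd_j$ and $S_+=\sum_j\ket jd_j^\dagger$. Using $d\tau=t^2\tau d$ in \eqref{rho},
\begin{equation}
2\rho^\Gamma=\tau\left[\frac{\alpha^2}{n}(S_-S_-^\dagger-1)+\gamma^2+\frac{\beta^2}{1+n}\right]+\frac{\beta^2}{1+n}\,\tau S_+S_+^\dagger+\alpha\beta\,(C+C^\dagger),
\qquad C=\frac{t}{1+n}\,S_+S_-^\dagger\tau .
\end{equation}
In the $N$-photon sector, $S_-S_-^\dagger$ has the eigenvalue $N+1$ with multiplicity $N+2$ and the eigenvalue $0$ with multiplicity $N$. Since $\sum_NN(1-t^2)^2t^{2N}=t^2$, the negative part of the first term has trace $\max(0,\alpha^2-t^2+\beta^2t^4)$. The second term is positive. The third is traceless, and
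\begin{equation}
\|C\|_1=t(1-t^2)^3\sum_N(N+2)\sqrt{(N+1)(N+3)}\;t^{2N}\le t(4-3t^2+t^4)\le4t,
\end{equation}
so its negative part has trace at most $4\alpha\beta t$. Adding the three contributions proves \eqref{one}.

{\it Several modes.--}
For $M$ orthonormal profiles, diagonalise the $M\times M$ matrix $\av{d_l^\dagger d_{l'}}$, where $l$ labels the profile. Let $n_l,t_l,\alpha_l,\beta_l$ refer to its eigenmodes. For $L=\sum_l(\xi_ld_l+\xi_l'd_l^\dagger)$, the denominator in \eqref{F} is
\begin{equation}
\sum_l\left\{|\xi_l|^2[n_l+\mu(1+n_l)]+|\xi_l'|^2[1+n_l+\mu n_l]\right\}.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{many}
F(\mu)=\sum_{l=1}^M\left(\frac{|\alpha_l|^2}{\mu+t_l^2}+\frac{|\beta_l|^2}{\mu+t_l^{-2}}\right).
\end{equation}
In particular, the detected state is entangled if and only if
\begin{equation}\label{crit}
\sum_{l=1}^M\left(|\alpha_l|^2\,t_l^{-2}+|\beta_l|^2\,t_l^2\right)>1 .
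\end{equation}
Finding $\lambda$ takes $\mathcal O(M^2)$ overlap integrals, one diagonalisation and one scalar root. The exponential cost met in \cite{MRM} does not arise.

{\it The whole wedge.--}
If Rob has access to all of region I, Eq.~\eqref{rindler} shows that $|\tilde v(-\Omega)|=e^{-\pi\Omega}|\tilde u(\Omega)|$ for all real $\Omega$, with $\tilde u$ arbitrary. Hence
\begin{equation}\label{wedge}
F(\mu)=\int_{-\infty}^{\infty}d\Omega\,\frac{|\tilde x(\Omega)|^2}{\mu+e^{-2\pi\Omega}} .
\end{equation}
The factor $e^{-2\pi\Omega}$ is the one-particle modular operator of the wedge \cite{BW}. Alice is entangled with region I exactly when $\int e^{2\pi\Omega}|\tilde x|^2d\Omega>1$. Also $F(1)<1$, so by \eqref{main} no detector in the wedge recovers the full negativity of the pair. An unavoidable loss of this kind was argued in \cite{Dragan} for squeezed states and one detector mode.

Take the Gaussian pulse centred at $z=\ell$ at $T=0$,
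\begin{equation}\label{gauss}
x(\omega)\propto e^{-(\omega-\omega_0)^2/4\sigma^2}\,e^{-i\omega\ell},\qquad\omega>0 .
\end{equation}
If $\int e^{2\pi\Omega}|\tilde x|^2d\Omega$ were finite, inverting \eqref{mellin} would continue $x$ analytically to the upper half plane, and the continuation would be square integrable along every ray from the origin. But \eqref{gauss} grows along the imaginary axis. Thus $\lambda>0$ for every $\ell$, even for a pulse far behind the horizon. This is akin to the distillability that follows from the Reeh--Schlieder property \cite{Verch}. By contrast, any envelope supported on $\Omega<0$ gives an exactly separable state.

\section{Dependence on the acceleration}

As in \cite{MRM}, we keep the state and the horizon fixed, and give the detector a fixed response $G$ in the proper frequency $\Omega'=a\Omega$:
\begin{equation}
g_a(\Omega)=\sqrt a\,G(a\Omega)\,e^{i\chi_a(\Omega)},\qquad \operatorname{supp}G\subset[\Omega_1',\Omega_2'],\quad\Omega_1'>0 .
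\end{equation}
The phase $\chi_a$ is arbitrary and can describe how the detector is repositioned as $a$ changes. We have $e^{-2\pi\Omega_2'/a}\le t^2\le e^{-2\pi\Omega_1'/a}$, and $\alpha^2+\beta^2$ is at most the weight of $|\tilde x|^2$ in $\Omega_1'/a\le|\Omega|\le\Omega_2'/a$.

That weight tends to zero both as $a\to0$ and as $a\to\infty$. In the first limit $\Neg\to0$ by \eqref{one}. In the second $t\to1$, so by \eqref{crit} the state is exactly separable beyond a finite acceleration. For every pulse and every such detector, the negativity is therefore non-monotonic unless it vanishes identically.

{\it Size of the effect.--}
Take the pulse \eqref{gauss} and set $\Omega_0=\omega_0\ell$. Multiplication by $\Omega$ corresponds to the operator $i(\omega\partial_\omega+\frac12)$, so
\begin{equation}
\int d\Omega\,(\Omega-\Omega_0)^2|\tilde x|^2
=\int_0^\infty d\omega\left[\ell^2(\omega-\omega_0)^2|x|^2+\left(\omega\partial_\omega|x|+\tfrac12|x|\right)^2\right]
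\le\frac{\sigma^2\ell^2+\omega_0^2/4\sigma^2+\frac12}{1-e^{-\omega_0^2/2\sigma^2}}\equiv\Sigma^2 .
\end{equation}
In the last step we extended the Gaussian integral to the whole line and bounded the change of normalisation.

Let the detector band be $[\omega_0/2,3\omega_0/2]$. Choose $G$ once, so that at $a_0=1/\ell$ the function $\tilde u$ is proportional to $\tilde x$ within the band. At that acceleration $\alpha^2$ equals the weight of $|\tilde x|^2$ in $[\Omega_0/2,3\Omega_0/2]$. For $a\le a_0/4$ the band lies above $2\Omega_0$, and for $a\ge3\omega_0/2$ it lies below $1$. For $\Omega_0>1$, Chebyshev's inequality with \eqref{one} and \eqref{many} gives
\begin{align}
2\Neg&\le\Sigma^2/\Omega_0^2+3e^{-2\pi\Omega_0} &&(a\le a_0/4),\nonumber\\
2\Neg&\ge1-4\Sigma^2/\Omega_0^2-e^{-\pi\Omega_0} &&(a=a_0),\label{swing}\\
F(0^+)&\le e^{2\pi}\,\Sigma^2/(\Omega_0-1)^2 &&(a\ge3\omega_0/2).\nonumber
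\end{align}

Take $\ell=\omega_0/2\sigma^2$ and the ratio $\omega_0/\sigma=100$ used in \cite{MRM}. Then $\Omega_0=5000$ and $\Sigma^2<5001$, so
\begin{equation}
\Neg<1.1\times10^{-4}\quad(a\le a_0/4),\qquad
\Neg>0.499\quad(a=a_0),\qquad
\Neg=0\quad(a\ge7500\,a_0).
\end{equation}
A fourfold increase in acceleration takes the negativity from almost zero to more than $99.8\%$ of its maximum. By \eqref{swing}, the rise tends to the full value $1/2$ as $\omega_0/\sigma\to\infty$.

{\it Origin of the effect.--}
At the peak of this example the Unruh occupation is at most about $e^{-5000\pi}$. The rise occurs because the detector band moves onto the Rindler spectrum of the pulse. This agrees with the dominant role of mode mismatch found for squeezed states in \cite{Dragan}.

Thermal noise alone cannot increase $\lambda$ for a single mode. Fix $\alpha$, $\beta$ and $\mu\le1$, and write $\theta=t^2$. If $F(\mu)>1\ge\alpha^2+\beta^2$, then \eqref{many} gives
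\begin{equation}
\frac{\alpha^2(1-\theta-\mu)}{\mu+\theta}>\frac{\beta^2(1-\theta+\mu\theta)}{1+\mu\theta}\ge0 ,
\end{equation}
so $\alpha^2/(\mu+\theta)>\beta^2/(1+\mu\theta)$. Since $\mu+\theta\le1+\mu\theta$, it follows that
\begin{equation}
\frac{\partial F}{\partial\theta}=-\frac{\alpha^2}{(\mu+\theta)^2}+\frac{\beta^2}{(1+\mu\theta)^2}<0 .
\end{equation}
Thus $F(\mu)>1$ persists at all smaller $\theta$, and $\lambda$ is non-increasing in the occupation $n$. In particular, heating at fixed overlaps never entangles a separable pair.

The entanglement with the whole wedge cannot grow either. With the horizon fixed it does not depend on $a$. If instead Rob is at rest at $z=T=0$ for every $a$, his wedge $z+1/a>|T|$ shrinks as $a$ grows, and the supremum in \eqref{neg} cannot increase.

\section{Conclusions}

For a polarisation-entangled photon pair and any polarisation-independent set of detector modes, the number $\lambda$ decides exactly between separability and distillability, and fixes the negativity within a factor $32/7$. Equations \eqref{many} and \eqref{wedge} give it for finitely many Rindler modes and for the whole wedge. The proof in Sec.~\ref{proc} uses only two identical free Bose fields, so it also applies to other regions, masses and dimensions.

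For the broadband mode left open in \cite{MRM}, the reduced state is \eqref{rho} and the negativity obeys \eqref{one}. The non-monotonic behaviour reported there occurs for every band-limited mode that detects entanglement at all, and it can cover almost the entire range from a separable state to a Bell pair. It also occurs when the Unruh occupation is negligible, so a rise of entanglement with acceleration is not by itself evidence of the thermal Unruh effect.

\end{document}
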